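\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\Sob}{\mathscr{H}}
\newcommand{\Sec}{\mathfrak{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
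\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\title[Casimir forces between arbitrary bodies]{Casimir interactions between arbitrary bodies: The scalar and the electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that zeta regularisation, the renormalised stress tensor and the multiple scattering determinant give the same Casimir forces and torques whenever they are defined. The field may be scalar, of mass $m\geq 0$, or electromagnetic. The bodies are arbitrary semibounded self-adjoint perturbations supported in disjoint closed sets, of which at most one is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Bodies placed in the vacuum of a quantum field exert forces on each other. Since Casimir's paper on parallel plates \cite{Casimir}, three methods of computing these forces have become standard.
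\begin{itemize}
\item[(1)] One differentiates a vacuum energy that has been regularised with a spectral zeta function.
\item[(2)] One computes the flux of the renormalised stress tensor through a surface around the body, as in \cite{BM}.
\item[(3)] One differentiates the frequency integral of the logarithm of a multiple scattering determinant, as in \cite{EGJK,KK}.
\end{itemize}
Derivations of (3) from (2) can be found in the physics literature, see for example \cite{RWJ,BE}. Fang and Strohmaier \cite[Theorem 1.1]{FS} proved that the three methods agree for translations of smooth compact obstacles in a scalar field with Dirichlet boundary conditions. For (1) they assume that the mass is positive. They name the electromagnetic field and Neumann, mixed and Robin conditions as the next cases, and point to zero modes and singularities at zero frequency as the difficulty.

Their proof rests on the relative trace formula of Hanisch, Strohmaier and Waters \cite{HSW}, which identifies the energy in (3) with an operator trace. That formula has since been extended to perfectly conducting Lipschitz obstacles in the electromagnetic field by Strohmaier and Waters \cite{SW}, and to Lipschitz obstacles with Dirichlet, Neumann or transmission conditions by Hofmann and Strohmaier \cite{HS}. Each extension uses its own low frequency analysis of boundary layer operators. Fermi and Gurgoglione \cite{FG} have carried out (1) for point interactions. To our knowledge the equivalence with (2) has been proved only in the setting of \cite{FS}. For the electromagnetic field it is stated as an expectation in the introduction of \cite{SW}.

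In this paper we prove the equivalence for both fields, for all rigid motions, and without assumptions on the shape of the bodies or on the type of boundary condition. We now describe the setting.

Fix $d\geq1$, $0\leq p\leq d-1$ and $m\geq0$. Let $L^2$ be the space of square integrable complex $p$-forms on $\R^d$, let $\der$ be the exterior derivative and $\delta$ its formal adjoint, and let $P_\free$ be the self-adjoint operator $\delta\der$ in $L^2$. The free field equation is $(\partial_t^2+\delta\der+m^2)A=0$. For $p=0$ this is the Klein--Gordon equation. For $p=1$, $d=3$, $m=0$ it is Maxwell's equation in the temporal gauge, with $\delta\der=\operatorname{curl}\operatorname{curl}$.

\begin{definition}\label{def:body}
A body is a pair $(K,P)$, where $K\subset\R^d$ is closed and $P$ is a self-adjoint operator in $L^2$ that is bounded below and extends $\delta\der|_{C_0^\infty(\R^d\setminus K)}$. It is passive if the quadratic form $q$ of $P$ satisfies $q(u,u)\geq\int_{\R^d\setminus K}|\der u|^2\,\der x$ on its domain.
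\end{definition}

This is a version of the black box of Sj\"ostrand and Zworski \cite{SZ}, without their compactness assumption. Dirichlet, Neumann, mixed and perfectly conducting conditions on arbitrary closed sets define passive bodies. So do dielectrics with measurable coefficients. Section \ref{sec:bodies} lists further examples.

Let $(K_j,P_j)$, $0\leq j\leq N$, be bodies with $P_j+m^2\geq0$. The sets $K_1,\ldots,K_N$ are compact. The body with index $0$ is kept fixed. It may be unbounded, as in the sphere--plane geometry, or absent, in which case $K_0=\emptyset$ and $P_0=P_\free$. Orientation preserving Euclidean motions act unitarily on $L^2$, and hence on bodies. A \emph{configuration} is an $N$-tuple $g$ of motions, applied to the compact bodies, after which all $N+1$ sets are disjoint. We keep the notation $(K_j,P_j)$ for the moved bodies. They combine to a single body $(K,P)$ with $K=\bigcup_j K_j$, see Lemma \ref{lem:assemble}.

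The configuration is \emph{stable} if $P+m^2\geq0$. We then have the Hamiltonian $H=(P+m^2)^{1/2}$, and likewise $H_j$ and $H_\free$. We put
\begin{equation}\label{eq:Hrel}
 H_\rel=H-H_\free-\sum_{j=0}^N(H_j-H_\free),\qquad E_\rel=\tfrac12\Tr H_\rel .
\end{equation}
The terms of $H_\rel$ need not have a common dense domain, so the sum is defined by removing a frequency cut-off (Theorem \ref{thm:trace}). A stable configuration is \emph{regular} if $\delta\phi\in\dom H^{-1/2}=\operatorname{ran}H^{1/2}$ for all $(p+1)$-forms $\phi\in C_0^\infty(\R^d\setminus K)$. This says that the smeared field strength has finite vacuum fluctuations. Stability is thus the condition needed to define the energy, and regularity is the condition needed to define the renormalised stress tensor $T_\ren$ (Definition \ref{def:T}).

For $1\leq j\leq N$ let $B_j\supset K_j$ be a bounded open set whose closure meets no other body. We assume that its boundary $\Sigma_j$ is smooth and denote the exterior unit normal by $\nu$. The configurations near $g$ are of the form $\exp(Z)g$, where $Z=(Z_1,\ldots,Z_N)$ is a tuple of Killing vector fields.

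\begin{theorem}\label{thm:main}
Let $g$ be a stable configuration.
\begin{enumerate}[(i)]
\item The operator $H_\rel$ is trace-class. With the multiple scattering operator $\calN$ defined in \eqref{eq:N},
\begin{equation}\label{eq:main1}
 E_\rel=\frac1{2\pi}\int_0^\infty\log\det\big(1+\calN(\kappa^2)\big)\,\der\kappa .
\end{equation}
The function $E_\rel$ is continuous on the set of stable configurations.
\item If $g$ is regular then
\begin{equation}\label{eq:main2}
 E_\rel(\exp(Z)g)=E_\rel(g)+\sum_{j=1}^N\int_{\Sigma_j}(T_\ren)_{il}\,\nu^iZ_j^l\,\der\sigma+o(|Z|)
\end{equation}
as $Z\to0$ through stable configurations. If each body on its own is also regular, with stress tensor $T^j_\ren$, then $T_\ren$ may be replaced by $T_\rel=T_\ren-\sum_{j}T_\ren^j$.
\item If the bodies are passive, then every configuration is stable and regular and $E_\rel$ is real analytic on the whole configuration space. For general bodies the same holds near $g$ if $H$ has a bounded inverse.
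\item If the zeta regularised energy $E^j_\reg$ of each single body exists (Definition \ref{def:zeta}), then so does the zeta regularised energy $E_\reg$ of the configuration. Moreover $E_\reg-E_\rel=\sum_jE^j_\reg$, which does not depend on $g$.
\item Regularity cannot be omitted from (ii). For $d=3$, $p=0$ and every $m\geq0$ there are two compact bodies such that all configurations are stable and $E_\rel$ is not everywhere differentiable.
\end{enumerate}
\end{theorem}

In the setting of \cite{FS}, the quantity $E_\rel$ equals the relative energy of that paper and \eqref{eq:main1} is its boundary layer formula (Remark \ref{rem:layer}). In that setting the theorem adds torques, analyticity, and zeta regularisation for $m=0$ (Remark \ref{rem:massless}). For perfect conductors $E_\rel$ is the Casimir energy of \cite{SW}, so (ii) and (iii) prove the statement expected there. We treat only rigid motions and zero temperature. We do not claim that the one-body energies in (iv) exist for every body.

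The proof uses neither boundary integrals nor expansions at zero frequency. The operator $\calN$ is a version of the $T$-operator of \cite{KK}, written with commutators and cut-offs as in \cite{SZ}. We move the bodies by the interior variations of Garabedian and Schiffer \cite{GS}, which are also used in \cite{FS}. Estimating determinants by singular values is standard in the theory of resonances, see \cite{DZ}. The main observation is that the operators which couple different bodies lie in all Schatten classes of exponent $r>0$. A crude polynomial bound at zero frequency can therefore be improved, by taking $r$ small, until it is integrable.

Section \ref{sec:fields} constructs the operator $P$ and defines the stress tensor. The trace formula is proved in Section \ref{sec:trace}. In Section \ref{sec:local} we express regularity as a resolvent estimate, and in Section \ref{sec:variation} we use it to differentiate the energy. Section \ref{sec:zeta} treats zeta regularisation and Section \ref{sec:proof} collects the results. Appendix \ref{app:bounds} contains standard estimates and Appendix \ref{app:example} the example in (v).

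\subsection{Notations}
``Near $K$'' means on the $\epsilon$-neighbourhood of $K$ for some $\epsilon>0$, and ``off $K$'' means on $\R^d\setminus K$. We write $C_b^\infty$ for the real smooth functions that are bounded with all derivatives, and $\Sob^s$ for the Sobolev spaces on $\R^d$. The pointwise inner product is $(\cdot,\cdot)$ and the $L^2$ inner product is $\langle\cdot,\cdot\rangle$. The Laplacian $\Delta=-\der\delta-\delta\der$ acts componentwise. An operator $A$ has Schwartz kernel $\breve A$ and Schatten quasi-norms $\|A\|_r=(\sum_n s_n(A)^r)^{1/r}$. Repeated spatial indices $i,l$ are summed. The positive constants $c,C$ may change from line to line.

\section{Quantum fields in the presence of general bodies}\label{sec:fields}

\subsection{Bodies and their assembly}\label{sec:bodies}
The following are bodies.
\begin{enumerate}[(a)]
\item Let $K$ be any closed set. Restrict the quadratic form $\|\der u\|^2$ to a closed subspace of $\{u\in L^2(\R^d\setminus K)\mid\der u\in L^2(\R^d\setminus K)\}$ that contains the test forms, and add any non-negative operator in $L^2(K)$. This body is passive. The smallest subspace gives Dirichlet conditions if $p=0$ and a perfect conductor if $p=1$. For $p=0$ the largest gives Neumann conditions, and mixed conditions lie in between.
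\item Let $\varepsilon,\mu$ be bounded, measurable, uniformly positive matrix functions equal to $1$ off $K$. The quadratic form $\|\mu^{-1/2}\der(\varepsilon^{-1/2}u)\|^2$ on its maximal domain defines a passive body. This covers dielectrics and transmission problems.
\item For $p=0$ one may take a bounded real potential supported in $K$, or a Robin condition with bounded real coefficient on a compact Lipschitz boundary. These are passive if the added term in the quadratic form is non-negative. Point interactions are bodies as well.
\end{enumerate}

We denote the quadratic form of a body $(K,P)$ by $q$ and its domain by $\calV$. In particular $\calV_\free=\{u\in L^2\mid\der u\in L^2\}$. Plancherel's theorem gives $\|\alpha\|^2=\|\alpha\|^2_{\Sob^{-1}}+\|\der\alpha\|^2_{\Sob^{-1}}+\|\delta\alpha\|^2_{\Sob^{-1}}$. Taking $\alpha=\theta\,\der u$ with $u\in L^2$ and $\theta\in C_b^\infty$, we obtain
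\begin{equation}\label{eq:elliptic}
 \|\theta\,\der u\|\leq C_\theta\big(\|u\|+\|\theta\,\delta\der u\|_{\Sob^{-1}}\big)
\end{equation}
whenever the right hand side is finite.

\begin{lemma}\label{lem:local}
Let $(K,P)$ be a body.
\begin{enumerate}[(a)]
\item If $\theta\in C_b^\infty$ vanishes near $K$ then $u\mapsto\theta\,\der u$ is bounded from $\calV$ to $L^2$.
\item Suppose $v\in L^2$ vanishes near $K$. Then $v\in\calV$ if and only if $v\in\calV_\free$. In that case $q(u,v)=\langle\der u,\der v\rangle$ for all $u\in\calV$.
\item If $v\in\dom P_\free$ vanishes near $K$ then $v\in\dom P$ and $Pv=P_\free v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\calV$ and any test form $\phi$ we have
$$|\langle\theta\,\delta\der u,\phi\rangle|=|q(u,\theta\phi)|\leq C\|u\|_\calV\|\phi\|_{\Sob^1}.$$
So (a) follows from \eqref{eq:elliptic}, and it implies the ``only if'' part of (b). Conversely, let $v\in\calV_\free$ vanish near $K$. By truncation and mollification, $v$ is the limit in $\calV_\free$ of test forms that vanish on a fixed $\epsilon$-neighbourhood of $K$. On these $q$ agrees with $q_\free$, so they converge in $\calV$ too, and (b) follows. For (c), choose $\theta$ as in (a) with $\theta=1$ near $\supp v$. Then $q(u,v)=\langle\der(\theta u),\der v\rangle=\langle u,P_\free v\rangle$ for all $u\in\calV$.
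\end{proof}

In particular $\calV$ is invariant under multiplication by functions in $C^\infty_b$ that are constant near $K$.

Now consider a configuration. The sets $K_j$ have positive mutual distances, since at most one of them is unbounded. Let $K=\bigcup_jK_j$. Let $\calV$ consist of those $u\in L^2$ that agree near each $K_j$ with some $u_j\in\calV_j$ and satisfy $\theta\,\der u\in L^2$ for every $\theta\in C_b^\infty$ vanishing near $K$. Given $u,v\in\calV$, choose disjoint $\epsilon$-neighbourhoods $O_j$ of the $K_j$ on which $u=u_j$ and $v=v_j$, and put
\begin{equation}\label{eq:q}
 q(u,v)=\int_{\R^d\setminus\bigcup O_j}(\der u,\der v)\,\der x+\sum_{j=0}^N\Big(q_j(u_j,v_j)-\int_{\R^d\setminus O_j}(\der u_j,\der v_j)\,\der x\Big).
\end{equation}
By Lemma \ref{lem:local} this does not depend on the choices. In the examples above it is the usual quadratic form with all the bodies present.

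\begin{lemma}\label{lem:assemble}
The quadratic form $q$ is densely defined, closed and bounded below. Its operator $P$ defines a body $(K,P)$, which is passive if all $(K_j,P_j)$ are.

Let $z\in\C$ and $u,f\in L^2$ satisfy $(\delta\der+z)u=f$ off $K$. Suppose that for each $j$ there is $u_j\in\dom P_j$ with $u_j=u$ and $(P_j+z)u_j=f$ near $K_j$. Then $u\in\dom P$ and $(P+z)u=f$.
\end{lemma}

\begin{proof}
Choose $\eta_j\in C_b^\infty$, indexed by $j\in\{0,\ldots,N,\free\}$, with $\sum\eta_j^2=1$ and with $\eta_j=1$ near $K_j$ for $0\leq j\leq N$. Then $u\in\calV$ if and only if $\eta_ju\in\calV_j$ for all $j$. Since $\sum\eta_j\der\eta_j=0$, formula \eqref{eq:q} with $u_j=\eta_ju$ gives
$$
 q(u,u)=\sum_j\big(q_j(\eta_ju,\eta_ju)-\|\der\eta_j\wedge u\|^2\big).
$$
Hence $q$ is closed and bounded below. Its domain contains the dense space $\sum\eta_j\calV_j$. The assertions about $(K,P)$ can be read off from \eqref{eq:q}.

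For the last statement, \eqref{eq:elliptic} shows that $u\in\calV$. We need $q(u,v)+z\langle u,v\rangle=\langle f,v\rangle$ for all $v\in\calV$. If $v$ vanishes near $K$, this follows from the equation off $K$ by approximation with test forms. If $v$ is supported sufficiently close to $K_j$, then $v\in\calV_j$ and $q(u,v)=q_j(u_j,v)$, so it follows from the equation for $u_j$. Every $v\in\calV$ is a sum of elements of these two types.
\end{proof}

\subsection{The renormalised stress tensor}
Let $\iota_l$ be contraction with $\partial_l$, and define symmetric endomorphisms of the exterior algebra by
$$
 \tau_{il}=\tfrac12\big(\der x^i\wedge\iota_l+\der x^l\wedge\iota_i-\delta_{il}\big).
$$
The spatial stress tensor of a real classical field $A$ is
$$
 (\tau_{il}\der A,\der A)+m^2(\tau_{il}A,A)-(\tau_{il}\partial_tA,\partial_tA).
$$
For $p=0$ this is $\partial_iA\,\partial_lA-\frac12\delta_{il}(|\nabla A|^2+m^2A^2-(\partial_tA)^2)$. For the electromagnetic field it is $\frac12\delta_{il}(|E|^2+|B|^2)-E_iE_l-B_iB_l$. In the vacuum, the equal time two-point functions of $A$, $\der A$ and $\partial_tA$ are the kernels of $\frac12H^{-1}$, $\frac12\der H^{-1}\delta$ and $\frac12H$. Subtracting their free counterparts leads to the following definition.

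\begin{definition}\label{def:T}
For a regular configuration put
$$
 A_1=\der(H^{-1}-H_\free^{-1})\delta,\qquad A_2=m^2(H^{-1}-H_\free^{-1})-(H-H_\free),
$$
understood as quadratic forms on test forms off $K$. The term with $m^2$ is omitted if $m=0$. The renormalised stress tensor is
$$
 (T_\ren)_{il}(x)=\tfrac12\tr\big(\tau_{il}\breve A_1(x,x)\big)+\tfrac12\tr\big(\tau_{il}\breve A_2(x,x)\big),\qquad x\notin K.
$$
\end{definition}

If $m>0$ and $\phi$ is a test $p$-form off $K$, then $m^2\phi=H^2\phi-\delta(\der\phi)$ lies in $\dom H^{-1/2}$. So $A_2$ is defined. Proposition \ref{prop:regular} shows that the free field is regular and that both kernels are smooth. For the scalar field we recover the spatial components of the tensor in \cite[Section 2.2]{FS}.

\section{Multiple scattering and the relative trace formula}\label{sec:trace}

In this section the configuration is stable. Fix any $\vartheta\in(\pi/2,\pi)$ and let $\Sec=\{w\neq0\mid|\arg w|\leq\vartheta\}$. For $w\in\Sec$ we write
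$$
 z=m^2+w,\qquad L=\delta\der+z,\qquad R=(P+z)^{-1},\qquad W=R-R_\free,
$$
and we define $R_j$ and $W_j$ in the same way from $P_j$. Here $L$ acts on distributions. All the resolvents have norm at most $C/|w|$. The subscript $\rel$ always denotes the combination in \eqref{eq:Hrel}, so $R_\rel=W-\sum_jW_j$. The factorisation
\begin{equation}\label{eq:factor}
 z-\Delta=(1+z^{-1}\der\delta)L
\end{equation}
shows that $R_\free=(1+z^{-1}\der\delta)(z-\Delta)^{-1}$, and that solutions of $Lv=0$ solve $(z-\Delta)v=0$. We use three properties of the operators $W_k$. Let $f\in L^2$.
\begin{itemize}
\item[(W1)] The distribution $LW_kf$ is supported in $K_k$.
\item[(W2)] $W_kL\phi=0$ if $\phi\in\dom P_\free$ vanishes near $K_k$.
\item[(W3)] $W_kf$ and $R_\free W_kf$ are smooth off $K_k$. If $k\geq1$ they decay rapidly at infinity, with all derivatives.
\end{itemize}
Property (W1) follows from Definition \ref{def:body}, and (W2) from Lemma \ref{lem:local}(c). By \eqref{eq:factor}, both forms in (W3) are annihilated by $(z-\Delta)^2$ off $K_k$. For $k\geq1$ they arise by applying $R_\free$ or $R_\free^2$ to the compactly supported distribution $LW_kf$, which gives the decay.

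Choose $\chi_0,\ldots,\chi_N\in C_b^\infty$ with disjoint supports, such that $\chi_j=1$ near $K_j$ and such that $1-\chi_0,\chi_1,\ldots,\chi_N$ have compact support. For $j\neq k$ the form $\chi_jW_kf$ is then a Schwartz form. The \emph{multiple scattering operator} $\calN=\calN(w)$ on $(L^2)^{N+1}$ has entries
\begin{equation}\label{eq:N}
 \calN_{jj}=0,\qquad \calN_{jk}=-L\chi_jW_k=-[\delta\der,\chi_j]W_k\quad(j\neq k).
\end{equation}
It is built from the individual bodies only. The coefficients of $[\delta\der,\chi_j]$ have compact support off $K$. Lemmas \ref{lem:interior} and \ref{lem:schatten} therefore give, for every $0<r\leq1$,
\begin{equation}\label{eq:Nbound}
 \|\calN(w)\|_r\leq C_r|w|^{-1}e^{-c\sqrt{|w|}},\qquad w\in\Sec.
\end{equation}
In particular $\calN$ is holomorphic in trace norm. Define $\calI f=(f,\ldots,f)$ and $\calW(h_0,\ldots,h_N)=\sum_kW_kh_k$.

\begin{proposition}\label{prop:inverse}
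For $w\in\Sec$ the operator $1+\calN$ is invertible, with $\|(1+\calN)^{-1}\|\leq C(1+|w|^{-3})$. Moreover
\begin{equation}\label{eq:resolvent}
 W=\calW(1+\calN)^{-1}\calI,\qquad R_\rel=-\calW(1+\calN)^{-1}\calN\calI .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $(1+\calN)h=\calN f$ with $h,f\in(L^2)^{N+1}$. Put
$$
 v_k=W_kh_k,\qquad\phi_j=-\chi_j\sum_{k\neq j}W_kf_k,\qquad\phi=\sum_j\phi_j.
$$
Then $(\calN f)_j=L\phi_j$ and $h_j=L(\phi_j+\chi_j\sum_{k\neq j}v_k)$. Therefore
$$
 R_jh_j=v_j+\phi_j+\chi_j\sum_{k\neq j}v_k .
$$
The form $u=\phi+\sum_kv_k$ satisfies $Lu=L\phi$ off $K$. Near $K_j$ we have $u=R_jh_j$ and $L\phi=h_j$. Lemma \ref{lem:assemble} gives $u=RL\phi$, that is, $\sum_kv_k=WL\phi$. By (W1) the summands can be recovered as $v_k=R_\free\chi_kLWL\phi$. The Fourier multiplier $R_\free$ has the same norm on $\Sob^{-2}$ as on $L^2$. Hence
$$
 \|v_k\|_{\Sob^{-2}}\leq C(1+|w|)|w|^{-2}\|\calN f\|.
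$$
By Lemma \ref{lem:interior} we get $\|\calN h\|\leq C|w|^{-2}\|\calN f\|$, and so $\|h\|\leq C(1+|w|^{-2})\|\calN f\|$. Taking $f=0$ shows that $1+\calN$ is injective. It is then invertible, as $\calN$ is compact. For general $f$ we have $(1+\calN)^{-1}f=f-h$, and the bound follows from \eqref{eq:Nbound}.

Now let $f\in L^2$ and $h=(1+\calN)^{-1}\calI f$, so that $h_j=f+L\chi_j\sum_{k\neq j}W_kh_k$. The form $u=R_\free f+\calW h$ satisfies $Lu=f$ off $K$. Near $K_j$ we have $u=R_jh_j$ and $f=h_j$. Lemma \ref{lem:assemble} gives $u=Rf$, which is the first identity in \eqref{eq:resolvent}. Subtracting $\calW\calI$ gives the second.
\end{proof}

Let $\Xi(w)$ be the branch of $\log\det(1+\calN(w))$ that tends to $0$ as $w\to+\infty$.

\begin{proposition}\label{prop:Xi}
We have $\Xi'(w)=\Tr R_\rel(w)$. For every $\epsilon>0$,
\begin{equation}\label{eq:Rrel}
 |w|\,\|R_\rel(w)\|_1+|\Xi(w)|\leq C_\epsilon|w|^{-\epsilon}e^{-c\sqrt{|w|}},\qquad w\in\Sec .
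\end{equation}
In particular $\Xi$ does not depend on the cut-offs, and it is real for $w>0$.
\end{proposition}

\begin{proof}
For $|w|\geq1$ the bound on $R_\rel$ follows from \eqref{eq:Nbound} and Proposition \ref{prop:inverse}. For $|w|\leq1$ these give only $\|R_\rel\|_r\leq C_r|w|^{-5}$. However, $R_\rel$ is a sum of resolvents, so $\|R_\rel\|\leq C|w|^{-1}$. Thus
$$
 \|R_\rel\|_1\leq\|R_\rel\|^{1-r}\|R_\rel\|_r^r\leq C_r|w|^{-1-4r},
$$
and $r>0$ is arbitrarily small.

To compute $\Xi'$, put $B_{jj}=0$ and $B_{jk}=L\chi_jR_\free W_k$ for $j\neq k$. Let $\widetilde\calW$ be the diagonal matrix with entries $W_k$. We have $\partial_wW_k=-R_\free W_k-W_kR_\free-W_k^2$, and $[\delta\der,\chi_j]R_\free W_k=B_{jk}+R_\free\calN_{jk}$ for $j\neq k$. Hence
$$
 \partial_w\calN=[R_\free,\calN]+B-\calN\widetilde\calW .
$$
This shows that $B$ is trace-class, and $\Tr B=0$ because $B$ is off-diagonal. Applying (W2) to $(1-\chi_j)R_\free W_kf$ gives $W_jB_{jk}=W_jW_k$ for $j\neq k$. Therefore $\calN(B+\widetilde\calW)=\calN\calI\calW$. The commutator does not contribute to $\Xi'=\Tr((1+\calN)^{-1}\partial_w\calN)$, by cyclicity. We obtain
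$$
 \Xi'=\Tr B-\Tr\big((1+\calN)^{-1}\calN(B+\widetilde\calW)\big)=-\Tr\big((1+\calN)^{-1}\calN\calI\calW\big)=\Tr R_\rel .
$$
The bound on $\Xi$ follows by integrating along rays to infinity.
\end{proof}

\begin{theorem}\label{thm:trace}
Let $f$ be holomorphic in an open sector around $(0,\infty)$, with $|f(\lambda)|\leq C(|\lambda|^a+|\lambda|^b)$ for some $a,b>0$, and put $f(0)=0$. Then
$$
 f(H^2)_\rel:=\lim_{t\searrow0}\big(f(H^2)e^{-tH^2}\big)_\rel
$$
exists in trace norm, and
$$
 \Tr f(H^2)_\rel=-\frac1{2\pi\rmi}\int_\gamma f'(\lambda)\,\Xi(-\lambda)\,\der\lambda.
$$
Here $\gamma$ is the positively oriented boundary of a sufficiently narrow sector around $(0,\infty)$. In particular
\begin{equation}\label{eq:Hint}
 H_\rel=-\frac1\pi\int_0^\infty\sqrt w\,R_\rel(w)\,\der w,\qquad \Tr H_\rel=\frac1\pi\int_0^\infty\Xi(\kappa^2)\,\der\kappa .
\end{equation}
\end{theorem}

\begin{proof}
The holomorphic functional calculus, applied to each term, gives
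$$
 \big(f(H^2)e^{-tH^2}\big)_\rel=-\frac1{2\pi\rmi}\int_\gamma f(\lambda)e^{-t\lambda}R_\rel(-\lambda)\,\der\lambda .
$$
By \eqref{eq:Rrel} and dominated convergence we may let $t\to0$ in trace norm. Taking the trace and integrating by parts gives the trace formula. For $f(\lambda)=\sqrt\lambda$, the same bound allows us to deform $\gamma$ to the two sides of the negative axis. This gives the first identity in \eqref{eq:Hint}, and the second follows by integration by parts.
\end{proof}

By the spectral theorem, $H_\rel$ agrees with the sum in \eqref{eq:Hrel} on the intersection of the domains of its terms. It is therefore the operator studied in \cite{FS,HSW,HS,SW} in the respective settings.

\begin{rem}\label{rem:layer}
Consider smooth Dirichlet obstacles, with $p=0$ and $K_0=\emptyset$. Let $\gamma_k$ be restriction to the $k$-th boundary. The single layer operator $Q$ has blocks $Q_{jk}=\gamma_jR_\free\gamma_k^*$, and $W_k=-R_\free\gamma_k^*Q_{kk}^{-1}\gamma_kR_\free$, see \cite[Section 4]{FS}. Moving the factors $\gamma_kR_\free$ to the left under the determinant turns $\calN_{jk}$ into $Q_{jk}Q_{kk}^{-1}$. Hence $\det(1+\calN)=\det(Q\tilde Q^{-1})$, where $\tilde Q$ is the diagonal part of $Q$. With $\omega^2=m^2+\kappa^2$, formula \eqref{eq:main1} becomes the one in \cite[Theorem 1.1]{FS}.
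\end{rem}

\section{Estimates on the local resolvent}\label{sec:local}

The configuration is still stable, and now $w=\kappa^2$ with $\kappa>0$. Let $\Omega$ be a bounded open set whose closure does not meet $K$. By Lemma \ref{lem:local} the map
$$
 D:\calV\to L^2(\Omega;\Lambda^{p+1}\oplus\Lambda^p),\qquad Du=(\der u,\sqrt z\,u)|_\Omega,
$$
is bounded. Regarding $R$ as a map $\calV^*\to\calV$, we define
$$
 \calG=DRD^*,\qquad\calK=\calG-\calG_\free,\qquad\beta(\kappa)=1+\|\calG\|.
$$
The operator $\calG$ is non-negative, and
\begin{equation}\label{eq:rayleigh}
 \|\calG\|=\sup_{0\neq u\in\calV}\frac{\int_\Omega\big(|\der u|^2+(m^2+\kappa^2)|u|^2\big)\der x}{q(u,u)+(m^2+\kappa^2)\|u\|^2}.
\end{equation}

\begin{lemma}\label{lem:beta}
The functions $\kappa^2\|\calG\|$ and $\kappa^2\beta(\kappa)$ are non-decreasing, and $\beta$ is bounded on $[1,\infty)$. If $H$ has a bounded inverse then $\beta$ is bounded on $(0,\infty)$. If the bodies are passive then $\|\calG\|\leq1$. In particular $\|\calG_\free\|\leq1$ and $\|\calK\|\leq\beta$.
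\end{lemma}

\begin{proof}
The numerator in \eqref{eq:rayleigh} is non-decreasing in $\kappa$. By stability, the denominator divided by $\kappa^2$ is non-increasing. This proves the monotonicity. If $\kappa\geq1$, or if $H$ has a bounded inverse, the denominator is at least $c(\|u\|_\calV^2+\kappa^2\|u\|^2)$, and Lemma \ref{lem:local}(a) applies. The passive case is immediate.
\end{proof}

If $\alpha$ is a test section in $\Omega$, then $\calK\alpha=DWD^*\alpha$ is annihilated by $z-\Delta$ in $\Omega$. By density the same holds for all $\alpha\in L^2(\Omega)$. Lemmas \ref{lem:interior} and \ref{lem:schatten} give, for $\psi\in C_0^\infty(\Omega)$ and $0<r\leq1$,
\begin{equation}\label{eq:Kbound}
 \|\psi\calK\|_r\leq C_{\psi,r}\,\beta(\kappa)e^{-c\kappa}.
\end{equation}
As $\calK$ is self-adjoint, its kernel is annihilated by $z-\Delta$ in each variable. It is therefore smooth. It does not depend on $\Omega$ except by restriction.

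Let $\rho\in C_0^\infty(\R^d)$ be radial and non-negative, with integral one and with support in a small ball around $0$. Solutions of $(z-\Delta)v=0$ have the mean value property
\begin{equation}\label{eq:mean}
 \rho*v=M(z)v,\qquad M(z)=\int\rho(x)\cosh(\sqrt z\,x^1)\,\der x\geq\max(1,ce^{c\kappa}),
\end{equation}
at every point around which the equation holds on a ball of that size. Let $(e_a)$ be the standard basis of $\Lambda^{p+1}\oplus\Lambda^p$ and put $\rho_{x,a}=\rho(\cdot-x)e_a$. Then
\begin{equation}\label{eq:kernel}
 \breve\calK_{ab}(x,y)=M(z)^{-2}\langle\calK\rho_{y,b},\rho_{x,a}\rangle .
\end{equation}
Thus on compact subsets of $\Omega\times\Omega$ every derivative of $\breve\calK$ is $O(\beta(\kappa)e^{-c\kappa})$. We define the stress at frequency $\kappa$ by
$$
 t_{il}(x,\kappa)=\tr\big(\tau_{il}\breve\calK(x,x)\big),\qquad x\notin K .
$$

\begin{proposition}\label{prop:regular}
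A stable configuration is regular if and only if $\int_0^1\beta(\kappa)\,\der\kappa<\infty$ for every $\Omega$. In that case $\kappa\beta(\kappa)\to0$ as $\kappa\to0$, the kernels in Definition \ref{def:T} are smooth, and
\begin{equation}\label{eq:Tint}
 (T_\ren)_{il}=\frac1\pi\int_0^\infty t_{il}(\cdot,\kappa)\,\der\kappa\qquad\text{in }C^\infty(\R^d\setminus K).
\end{equation}
\end{proposition}

\begin{proof}
For $f\in L^2$ the spectral theorem gives
\begin{equation}\label{eq:spectral}
 \frac2\pi\int_0^\infty\langle Rf,f\rangle\,\der\kappa=\|H^{-1/2}f\|^2,
\end{equation}
and the integral is finite exactly when $f\in\dom H^{-1/2}$. For a test $(p+1)$-form $\phi$ in $\Omega$ we have $\langle R\delta\phi,\delta\phi\rangle\leq\min(\beta\|\phi\|^2,\kappa^{-2}\|\delta\phi\|^2)$. So integrability of $\beta$ implies regularity. In particular the free field is regular.

Conversely, assume regularity. We use \eqref{eq:kernel} for $x,y\in\Omega$, with the operators on its right hand side taken on a slightly larger set. On that set put $n(x,\kappa)=\sum_a\langle(\calG+\calG_\free)\rho_{x,a},\rho_{x,a}\rangle$. The Cauchy--Schwarz inequality gives $|\breve\calK_{ab}(x,y)|^2\leq n(x,\kappa)n(y,\kappa)$. Bounding the norm of $\calK$ on $L^2(\Omega)$ by the Hilbert--Schmidt norm, we get
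$$
 \beta(\kappa)\leq2+C\int_\Omega n(x,\kappa)\,\der x.
$$
By \eqref{eq:spectral}, the integral $\int_0^1\langle\calG\rho_{x,a},\rho_{x,a}\rangle\,\der\kappa$ is at most
$$
 \tfrac\pi2\|H^{-1/2}\delta\rho_{x,a}\|^2\qquad\text{or}\qquad\|\rho\|^2+\tfrac\pi2m^2\|H^{-1/2}\rho_{x,a}\|^2,
$$
according to whether $e_a$ has degree $p+1$ or $p$. The last term is absent if $m=0$. The map $\phi\mapsto H^{-1/2}\delta\phi$, and for $m>0$ the map $\phi\mapsto H^{-1/2}\phi$, is closed and everywhere defined on the Fr\'echet space of test forms supported in a given compact set off $K$. By the closed graph theorem these maps are continuous. The above bounds are therefore uniform in $x\in\Omega$, and $\int_0^1\beta<\infty$.

By monotonicity, $\kappa\beta(\kappa)\leq4\int_\kappa^{2\kappa}\beta\to0$. The diagonal blocks of $\calK$ are $\der W\delta$ and $(m^2+\kappa^2)W$, and we have $\kappa^2W=H_\free^2R_\free-H^2R$. By \eqref{eq:spectral} the diagonal blocks of $\frac2\pi\int_0^\infty\calK\,\der\kappa$ are thus $A_1$ and $A_2$. By \eqref{eq:kernel} the integral of the kernels converges in $C^\infty$. Since $\tau_{il}$ preserves degrees, \eqref{eq:Tint} follows.
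\end{proof}

\section{A variation formula and the equivalence of approaches (2) and (3)}\label{sec:variation}

Fix a stable configuration $g$. For small $Z=(Z_1,\ldots,Z_N)$ let $P_Z$ and $q_Z$ belong to the configuration $\exp(Z)g$. We put $Z_0=0$.

Let $\Theta(Z,z)=\det(1+\calN)$ be the determinant of that configuration. It is defined and real analytic for $z>m^2$ even if $\exp(Z)g$ is not stable, since it involves only the individual bodies. It depends on $m$ and $w$ only through $z$, and every configuration becomes stable when $m$ is increased. Proposition \ref{prop:Xi} and analytic continuation in $z$ thus show that $\Theta$ never depends on the cut-offs.

\subsection{Variation of the determinant}
For a vector field $Y$ let $X=-\mathcal L_Y$ be minus the Lie derivative and $X^*$ its formal adjoint. From $\mathcal L_Y=Y^l\partial_l+(\partial_iY^l)\,\der x^i\wedge\iota_l$ we obtain
$$
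 X+X^*=\sigma_Y:=-2(\partial_iY^l)\,\tau_{il}.
$$
This vanishes where $Y$ is a Killing field.

\begin{proposition}\label{prop:variation}
Let $Y$ be a smooth compactly supported vector field with $Y=Z_j$ near $K_j$ for $0\leq j\leq N$, and let $\Omega\supset\supp\sigma_Y$. Then for $\kappa>0$,
\begin{equation}\label{eq:variation}
 \frac{\der}{\der s}\Big|_{s=0}\log\Theta(sZ,z)=\Tr(\sigma_Y\calK)=-2\int t_{il}(x,\kappa)\,\partial_iY^l\,\der x .
\end{equation}
The last integral vanishes if $t_{il}$ is replaced by the corresponding tensor of a single body.
\end{proposition}

\begin{proof}
Let $U_j(s)$ be the unitary action of $\exp(sZ_j)$, with generator $X_j=-\mathcal L_{Z_j}$. We move the cut-offs with the bodies. After conjugation by the diagonal matrix with entries $U_j(s)$, the multiple scattering operator has off-diagonal entries $-[\delta\der,\chi_j]U_j(s)^{-1}U_k(s)W_k$. The operator $W_k$ maps $L^2$ continuously to $C^\infty(\R^d\setminus K_k)$. By Lemma \ref{lem:schatten} the entries are therefore differentiable in trace norm. Their derivatives at $s=0$ are
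$$
 \dot\calN_{jk}=L\chi_j(X_j-X_k)W_k ,
$$
and this formula holds for $j=k$ as well. The left hand side of \eqref{eq:variation} equals $\Tr((1+\calN)^{-1}\dot\calN)$.

Since $X$ commutes with $\der$, the differential operator $V=X^*L+LX$ equals $\delta\sigma_Y\der+z\sigma_Y$. Its coefficients have compact support off $K$, so $VW_k$ and $VW$ are trace-class. We claim that
\begin{equation}\label{eq:key}
 W_jVW_k=W_j\dot\calN_{jk}\qquad\text{for all }j,k .
\end{equation}
Let $v=W_kf$ and $\phi=(X-X_k)v$. The operator $X-X_k$ vanishes near $K_k$, and it has compact support if $k=0$. So $\phi$ is a Schwartz form by (W3). We have $Vv=L\phi$. Indeed, both sides vanish near $K_k$, and off $K_k$ we have $Lv=0$ and $LX_kv=X_kLv=0$. The Schwartz form $\phi-\chi_j(X_j-X_k)v$ vanishes near $K_j$, so (W2) gives \eqref{eq:key}.

For $j=k$, \eqref{eq:key} implies $(VW_k)^2=0$. Hence $\Tr(VW_k)=0$ by Lidskii's theorem. It also follows from \eqref{eq:key} that $\calN\calI V\calW=\calN\dot\calN$. Using \eqref{eq:resolvent} and $\Tr\dot\calN=0$ we find
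\begin{align*}
 \Tr(VW)&=\Tr\big((1+\calN)^{-1}\calI V\calW\big)\\
 &=\sum_k\Tr(VW_k)-\Tr\big((1+\calN)^{-1}\calN\dot\calN\big)=\Tr\big((1+\calN)^{-1}\dot\calN\big).
\end{align*}
The kernel of $W$ is annihilated by $z-\Delta$ in each variable off $K$, so it is smooth there. Integration by parts on the diagonal gives $\Tr(VW)=\int\tr(\sigma_Y\breve\calK(x,x))\,\der x$. This proves \eqref{eq:variation}. The last assertion is the identity $\Tr(VW_k)=0$.
\end{proof}

\subsection{Finite displacements}
To integrate \eqref{eq:variation} over $\kappa$ we need to control the remainder. For small $Z$ the map
$$
 \Phi_Z(x)=x+\sum_{j=1}^N\chi_j(x)\big(\exp(Z_j)x-x\big)
$$
is a diffeomorphism of $\R^d$ that agrees with $\exp(Z_j)$ near $K_j$ for $0\leq j\leq N$. It is a local isometry outside a compact set $S\subset\R^d\setminus K$ that does not depend on $Z$. We fix $\Omega\supset S$.

Let $J_Z$ be the push-forward of differential forms by $\Phi_Z$. Then $J_Z^*J_Z=1+a_Z$, where $a_Z$ is a symmetric matrix function supported in $S$. Its entries are rational functions of the entries of the Jacobian of $\Phi_Z$. Hence $Z\mapsto a_Z\in L^\infty$ extends holomorphically to small complex $Z$, and
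\begin{equation}\label{eq:a}
 a_Z=\sigma_Y+O(|Z|^2),\qquad Y=\sum_{j=1}^N\chi_jZ_j .
\end{equation}
The operator $J_Z$ commutes with $\der$. By \eqref{eq:q} it maps $\calV$ onto the domain of $q_Z$, and
\begin{equation}\label{eq:pullback}
 q_Z(J_Zu,J_Zv)+z\langle J_Zu,J_Zv\rangle=q(u,v)+z\langle u,v\rangle+\langle a_ZDu,Dv\rangle .
\end{equation}
Together with \eqref{eq:rayleigh} this gives
\begin{equation}\label{eq:positive}
 \|a_Z\|\,\beta(\kappa)\leq1\quad\Longrightarrow\quad P_Z+m^2+\kappa^2\geq0 .
\end{equation}

If $P_Z+z$ is positive and invertible, put $\calG^Z=DJ_Z^{-1}(P_Z+z)^{-1}(DJ_Z^{-1})^*$. The resolvent identity for \eqref{eq:pullback} gives $\calG-\calG^Z=\calG^Za_Z\calG=\calG a_Z\calG^Z$. Therefore
\begin{equation}\label{eq:GZ}
 (1+a_Z\calG)^{-1}=1-a_Z\calG^Z,\qquad\calG^Z=\calG(1+a_Z\calG)^{-1}.
\end{equation}
The same identities hold for $\calG_\free$ and for $\calG_\free^Z$, which is defined with $P_\free$ in place of $P_Z$. From now on $Z$ lies in a ball so small that $\|a_Z\|\beta(1)\leq\frac12$ on it. For all $\kappa>0$ we can then define
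\begin{equation}\label{eq:F}
 F_Z=(1+a_Z\calG)(1+a_Z\calG_\free)^{-1}=1+a_Z\calK(1+a_Z\calG_\free)^{-1}.
\end{equation}
By \eqref{eq:Kbound}, for $0<r\leq1$ and also for complex $Z$,
\begin{equation}\label{eq:Fbound}
 \|F_Z-1\|_r\leq C_r|Z|\beta(\kappa)e^{-c\kappa}.
\end{equation}

\begin{proposition}\label{prop:finite}
For small real $Z$ and all $z>m^2$ we have $\Theta(Z,z)=\Theta(0,z)\det F_Z$.
\end{proposition}

\begin{proof}
The operator $F_Z-1$ extends holomorphically in $z$ to a neighbourhood of $(m^2,\infty)$, and by Lemmas \ref{lem:interior} and \ref{lem:schatten} it does so in trace norm. So both sides are real analytic in $z$, and we may assume $z>m^2+1$. By \eqref{eq:positive} the configurations $\exp(sZ)g$, $0\leq s\leq1$, are stable for the mass $\sqrt{m^2+1}$. Thus \eqref{eq:GZ} and Proposition \ref{prop:variation} apply to each of them.

We drop the subscript $sZ$ and denote $\partial_s$ by a dot. By \eqref{eq:GZ} and \eqref{eq:F},
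$$
 \dot FF^{-1}=\dot a\,\calG^{sZ}-F\,\dot a\,\calG_\free^{sZ}\,F^{-1}.
$$
For any bounded $A$ the operator $FAF^{-1}-A=[F-1,A]F^{-1}$ has trace zero. Hence
$$
 \partial_s\log\det F=\Tr\big(\dot a\,(\calG^{sZ}-\calG_\free^{sZ})\big).
$$
The vector field $Y_s=\dot\Phi\circ\Phi^{-1}$ has compact support and equals $Z_j$ near the $j$-th moved body. We have $\dot J=-\mathcal L_{Y_s}J$, so $\dot a=J^*\sigma_{Y_s}J$. Moreover $J(\calG^{sZ}-\calG^{sZ}_\free)J^*$ is the operator $\calK$ of the configuration $\exp(sZ)g$ on the set $\Phi(\Omega)$. By Proposition \ref{prop:variation} for that configuration, the last trace equals $\partial_s\log\Theta(sZ,z)$. Integration over $0\leq s\leq1$ completes the proof.
\end{proof}

\subsection{Variation of the energy}
If $\exp(Z)g$ is stable, then \eqref{eq:Hint} and Proposition \ref{prop:finite} give
\begin{equation}\label{eq:difference}
 E_\rel(\exp(Z)g)-E_\rel(g)=\frac1{2\pi}\int_0^\infty\ell_Z(\kappa)\,\der\kappa,\qquad\ell_Z=\log|\det F_Z| .
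\end{equation}
Part (a) of the next lemma treats the frequencies at which $F_Z$ is close to $1$. Part (b) treats the lower frequencies, and this is where stability of the displaced configuration enters.

\begin{lemma}\label{lem:tail}
There are $c_0,C>0$ such that the following holds for all small $Z$ for which $\exp(Z)g$ is stable.
\begin{enumerate}[(a)]
\item If $|Z|\beta(\kappa)\leq c_0$ then $|\ell_Z(\kappa)-\Tr(\sigma_Y\calK)|\leq C|Z|^2\beta(\kappa)^2e^{-c\kappa}$, with $Y$ as in \eqref{eq:a}.
\item If $|Z|\beta(\kappa_1)\leq c_0$ then $\int_0^{\kappa_1}|\ell_Z(\kappa)|\,\der\kappa\leq C\kappa_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c_0$ so small that $|Z|\beta\leq c_0$ implies $\|F_Z-1\|_1\leq\frac12$ and $\|a_Z\calG\|\leq\frac12$. By \eqref{eq:Kbound}, \eqref{eq:a} and \eqref{eq:F},
$$
 \Tr(F_Z-1)=\Tr(\sigma_Y\calK)+O(|Z|^2\beta e^{-c\kappa}).
$$
The first term on the right is real. So (a) follows from \eqref{eq:Fbound} and \eqref{eq:logdet}.

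For (b), the second identity in \eqref{eq:GZ} gives $\|\calG^Z\|\leq2\beta$ at $\kappa=\kappa_1$. The norm of $\calG^Z$ is given by \eqref{eq:rayleigh} with the denominator $q_Z(J_Zu,J_Zu)+z\|J_Zu\|^2$. As $\exp(Z)g$ is stable, the proof of Lemma \ref{lem:beta} shows that $\kappa^2\|\calG^Z\|$ is non-decreasing. Hence
$$
 |Z|\big(\beta(\kappa)+\|\calG^Z\|\big)\leq3c_0(\kappa_1/\kappa)^2,\qquad0<\kappa\leq\kappa_1 .
$$
The first identity in \eqref{eq:GZ} gives $F_Z^{-1}=1-a_Z\calK(1-a_Z\calG^Z)$. With \eqref{eq:Kbound} and \eqref{eq:Fbound} we obtain
$$
 \|F_Z-1\|_r+\|F_Z^{-1}-1\|_r\leq C_r(\kappa_1/\kappa)^4 .
$$
Now apply \eqref{eq:weyl} with $r=\frac18$ to both $F_Z$ and $F_Z^{-1}$. This yields $|\ell_Z(\kappa)|\leq C(\kappa_1/\kappa)^{1/2}$, and (b) follows.
\end{proof}

\begin{theorem}\label{thm:derivative}
Let $g$ be stable, let $Y$ be as in \eqref{eq:a}, and let $Z\to0$ through stable configurations.
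\begin{enumerate}[(a)]
\item We have $E_\rel(\exp(Z)g)-E_\rel(g)=O(|Z|^{1/2})$.
\item If $g$ is regular then
$$
 E_\rel(\exp(Z)g)-E_\rel(g)=-\int(T_\ren)_{il}\,\partial_iY^l\,\der x+o(|Z|).
$$
\item If $\beta$ is bounded, then all configurations near $g$ are stable and $E_\rel$ is real analytic near $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:Kbound} we have $|\Tr(\sigma_Y\calK)|\leq C|Z|\beta e^{-c\kappa}$.

For (a), Lemma \ref{lem:beta} gives $\beta(\kappa)\leq C(1+\kappa^{-2})$. Take $\kappa_1$ to be a large fixed multiple of $|Z|^{1/2}$. Then $|Z|\beta\leq c_0$ on $[\kappa_1,\infty)$ for small $Z$. By Lemma \ref{lem:tail}, $\int_0^\infty|\ell_Z|\leq C\kappa_1+C|Z|(1+\kappa_1^{-1})$. This proves (a).

For (b), fix $\epsilon>0$ and take $\kappa_1=\epsilon|Z|$. Put $\eta(Z)=\sup_{\kappa\geq\kappa_1}|Z|\beta(\kappa)$. For any $\kappa_*>0$,
$$
 \eta(Z)\leq\epsilon^{-1}\sup_{\kappa\leq\kappa_*}\kappa\beta(\kappa)+|Z|\sup_{\kappa\geq\kappa_*}\beta(\kappa).
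$$
So $\eta(Z)\to0$ as $Z\to0$, by Proposition \ref{prop:regular}. Once $\eta(Z)\leq c_0$, Lemma \ref{lem:tail} gives
$$
 \frac1{|Z|}\int_0^\infty\big|\ell_Z-\Tr(\sigma_Y\calK)\big|\,\der\kappa\leq C\epsilon+C\int_0^{\epsilon|Z|}\beta\,\der\kappa+C\eta(Z)\int_0^\infty\beta e^{-c\kappa}\,\der\kappa ,
$$
with $C$ independent of $\epsilon$. The last two terms tend to zero and $\epsilon$ is arbitrary. Hence the left hand side tends to zero. By \eqref{eq:Tint} and \eqref{eq:variation},
$$
 \frac1{2\pi}\int_0^\infty\Tr(\sigma_Y\calK)\,\der\kappa=-\int(T_\ren)_{il}\,\partial_iY^l\,\der x,
$$
and (b) follows from \eqref{eq:difference}.

For (c), stability follows from \eqref{eq:positive} by letting $\kappa\to0$. By \eqref{eq:Fbound} there is a complex ball around $Z=0$, independent of $\kappa$, on which $\|F_Z-1\|_1\leq\frac12e^{-c\kappa}$. The function $\frac1{2\pi}\int_0^\infty\Tr\log F_Z\,\der\kappa$ is holomorphic on this ball. For real $Z$ its real part is \eqref{eq:difference}.
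\end{proof}

\section{Zeta regularisation and the equivalence of approaches (1) and (3)}\label{sec:zeta}

For $m=0$ the Mellin transform of the heat trace need not converge for any $s$. We follow M\"uller \cite{Mueller} and treat small and large times separately.

\begin{definition}\label{def:zeta}
Let $(K,P)$ be a body with $P+m^2\geq0$. Suppose that $e^{-tH^2}-e^{-tH_\free^2}$ is trace-class for $t>0$, and that its trace $h(t)$ is continuous and is $O(t^a)$ as $t\to\infty$ for some $a<\frac12$. Suppose also that $\int_0^1t^{s-1}h(t)\,\der t$ converges for large $\Re s$ and continues meromorphically to a half-plane containing $-\frac12$. Then
$$
 \zeta(s)=\frac1{\Gamma(s)}\int_0^1t^{s-1}h(t)\,\der t+\frac1{\Gamma(s)}\int_1^\infty t^{s-1}h(t)\,\der t
$$
is meromorphic near $-\frac12$. In this case we say that the zeta regularised energy exists, and define $E_\reg$ as one half of the constant Laurent coefficient of $\zeta$ at $-\frac12$.
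\end{definition}

\begin{rem}\label{rem:massless}
For the smooth Dirichlet obstacles of \cite{FS} these conditions hold for every $m\geq0$. As $t\to0$, $h$ has an asymptotic expansion in integer powers of $t^{1/2}$, see \cite[Section 6]{FS} and \cite{BG}. The Birman--Krein formula reads $h(t)=2te^{-m^2t}\int_0^\infty\lambda e^{-t\lambda^2}\xi(\lambda)\,\der\lambda$, where the spectral shift function $\xi$ is bounded near $0$ and of polynomial growth, see \cite[Section 1]{HSW}. So $h$ is bounded as $t\to\infty$. For $m>0$ the energy $E_\reg$ is the one defined in \cite{FS}.
\end{rem}

\begin{theorem}\label{thm:zeta}
Suppose that the configuration is stable and that $E_\reg^j$ exists for each body. Then $E_\reg$ exists and $E_\reg=E_\rel+\sum_jE_\reg^j$.
\end{theorem}

\begin{proof}
We have $(e^{-tH^2})_\rel=\frac1{2\pi\rmi}\int e^{tw}R_\rel(w)\,\der w$, where the contour is the boundary of $\{w\in\Sec\mid|w|\geq1/t\}$, oriented upwards. By \eqref{eq:Rrel},
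$$
 \|(e^{-tH^2})_\rel\|_1\leq C_\epsilon t^\epsilon e^{-c/\sqrt t},\qquad t>0,
$$
for every $\epsilon>0$. Let $h_\rel(t)$ be the trace of this operator. It is continuous, and $h=h_\rel+\sum_jh_j$. The integral $\int_0^1t^{s-1}h_\rel\,\der t$ is entire. So the conditions of Definition \ref{def:zeta} hold, and
$$
 \zeta(s)-\sum_j\zeta_j(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}h_\rel(t)\,\der t
$$
is holomorphic near $-\frac12$. Inserting $R_\rel(w)=\int_0^\infty e^{-tw}(e^{-tH^2})_\rel\,\der t$ in \eqref{eq:Hint} gives
$$
 \Tr H_\rel=-\frac1{2\sqrt\pi}\int_0^\infty t^{-3/2}h_\rel(t)\,\der t .
$$
Since $\Gamma(-\frac12)=-2\sqrt\pi$, this is the value of $\zeta-\sum_j\zeta_j$ at $-\frac12$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Theorem \ref{thm:trace} and Theorem \ref{thm:derivative}(a).

For (ii), first apply Proposition \ref{prop:variation} with $Z=0$ and any $Y$ of compact support off $K$. By \eqref{eq:Tint} this shows that the symmetric tensor $T_\ren$ is divergence-free off $K$. The integral in Theorem \ref{thm:derivative}(b) is therefore unchanged if each $\chi_j$ is replaced by a function $\tilde\chi_j\in C_0^\infty(B_j)$ that equals $1$ near $K_j$. As $Z_j$ is a Killing field, the vector field $(T_\ren)_{il}Z_j^l$ is divergence-free. Hence
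$$
 -\int(T_\ren)_{il}\,\partial_i(\tilde\chi_jZ_j^l)\,\der x=\int_{B_j}\partial_i\big((1-\tilde\chi_j)(T_\ren)_{il}Z_j^l\big)\,\der x=\int_{\Sigma_j}(T_\ren)_{il}\,\nu^iZ_j^l\,\der\sigma .
$$
This proves \eqref{eq:main2}. The same computation applies to the tensor of a single regular body. Its flux through each $\Sigma_j$ vanishes by the last assertion of Proposition \ref{prop:variation}. So $T_\ren$ may be replaced by $T_\rel$.

For (iii), suppose the bodies are passive. By Lemmas \ref{lem:assemble} and \ref{lem:beta}, every configuration is stable and has $\beta\leq2$. Proposition \ref{prop:regular} and Theorem \ref{thm:derivative}(c) then apply. If instead $H$ has a bounded inverse, then $\beta$ is bounded by Lemma \ref{lem:beta}, and Theorem \ref{thm:derivative}(c) applies again. By \eqref{eq:pullback} with $\kappa\to0$, the Hamiltonians of nearby configurations also have bounded inverses, so these configurations are regular.

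Part (iv) is Theorem \ref{thm:zeta}, since the energies $E_\reg^j$ are invariant under Euclidean motions. Part (v) is proved in Appendix \ref{app:example}.
\end{proof}

\appendix

\section{Bounds on free solutions and on determinants}\label{app:bounds}

\begin{lemma}\label{lem:interior}
Let $S$ be a compact subset of an open set $\Omega\subset\R^d$ and let $n\geq0$. There are $c,C>0$ such that
$$
 \|v\|_{C^n(S)}\leq Ce^{-c\sqrt{|w|}}\|v\|_{\Sob^{-2}}
$$
for all $w\in\Sec$ and all $v\in\Sob^{-2}$ with $(m^2+w-\Delta)v=0$ in $\Omega$.
\end{lemma}

\begin{proof}
For $|w|\leq1$ this is the interior elliptic estimate. For $|w|\geq1$, choose $\psi\in C_0^\infty(\Omega)$ equal to $1$ near $S$. Then $\psi v=-(z-\Delta)^{-1}[\Delta,\psi]v$, and $[\Delta,\psi]v\in\Sob^{-3}$ is supported in a fixed compact set at positive distance from $S$. The convolution kernel of $(z-\Delta)^{-1}$ is
$$
 G_z(x)=(2\pi)^{-d/2}\big(\sqrt z/|x|\big)^{d/2-1}\mathrm K_{d/2-1}(\sqrt z\,|x|),
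$$
where $\mathrm K$ is the modified Bessel function. Here $\Re\sqrt z\geq c\sqrt{|w|}$. So every derivative of $G_z$ is $O(e^{-c\sqrt{|w|}})$ on compact subsets of $\R^d\setminus\{0\}$, and the estimate follows.
\end{proof}

\begin{lemma}\label{lem:schatten}
Let $0<r\leq1$ and $n>d/r$. Suppose $A$ is a bounded operator from a Hilbert space to the space of $C^n$ forms supported in a fixed compact set. Then $A$, regarded as an operator into $L^2$, satisfies $\|A\|_r\leq C\|A\|_{\to C^n}$.
\end{lemma}

\begin{proof}
The operator factors through the embedding of the Sobolev space of order $n$ on a large torus into $L^2$. The $k$-th singular value of this embedding is $O(k^{-n/d})$.
\end{proof}

We also use two inequalities for a trace-class operator $A$, see \cite[Chapter 3]{Simon}. Weyl's inequality $|\det(1+A)|\leq\prod_n(1+s_n(A))$ and the bound $\log(1+s)\leq s^r/r$ give
\begin{equation}\label{eq:weyl}
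 \log|\det(1+A)|\leq r^{-1}\|A\|_r^r,\qquad0<r\leq1 .
\end{equation}
The power series of $\Tr\log(1+A)$ gives
\begin{equation}\label{eq:logdet}
 \big|\log|\det(1+A)|-\Re\Tr A\big|\leq\|A\|_1^2\qquad\text{if }\|A\|_1\leq\tfrac12 .
\end{equation}

\section{An example with a non-differentiable energy}\label{app:example}

Let $d=3$, $p=0$, $m\geq0$ and $K_0=\emptyset$. Let $\rho$ be as in \eqref{eq:mean}, with support in the unit ball. Let $\phi$ be the positive multiple of $\partial_1\rho$ with $\|(m^2-\Delta)^{-1/2}\phi\|=1$. Put $y=(s,3,0)$ and $\psi=\rho(\cdot-y)$. We consider the bodies
$$
 P_1=-\Delta-\langle\cdot,\phi\rangle\phi,\qquad P_2=-\Delta+\langle\cdot,\psi\rangle\psi,
$$
where $K_1$ and $K_2$ are the closed unit balls around $0$ and $y$. The Cauchy--Schwarz inequality gives $P_1+m^2\geq0$. The second body only adds a non-negative term. Hence every configuration of these two bodies is stable.

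Put $\alpha_1=\langle R_\free\phi,\phi\rangle$, $\alpha_2=\langle R_\free\psi,\psi\rangle$ and $b=\langle R_\free\phi,\psi\rangle$. Then
$$
 W_1=\frac{\langle\cdot,R_\free\phi\rangle R_\free\phi}{1-\alpha_1},\qquad W_2=-\frac{\langle\cdot,R_\free\psi\rangle R_\free\psi}{1+\alpha_2}.
$$
Since $\langle L\chi_2R_\free\phi,R_\free\psi\rangle=\langle L\chi_1R_\free\psi,R_\free\phi\rangle=b$, we obtain
$$
 \det(1+\calN)=1-\Tr(\calN_{12}\calN_{21})=1+\frac{b^2}{(1-\alpha_1)(1+\alpha_2)} .
$$
The function $|\xi|^{-2}$ is locally integrable in $\R^3$, and $|\hat\phi(\xi)|\leq C|\xi||\hat\rho(\xi)|$. Therefore $0\leq\alpha_2\leq C$ and, with the unitary Fourier transform,
$$
 0<1-\alpha_1=\kappa^2\int\frac{|\hat\phi(\xi)|^2\,\der\xi}{(|\xi|^2+m^2)(|\xi|^2+m^2+\kappa^2)}\leq C\kappa^2 .
$$
By \eqref{eq:mean}, $b$ is a fixed positive multiple of $M(z)^2\partial_1G_z(y)$, where $G_z(y)=e^{-\sqrt z|y|}/(4\pi|y|)$. Thus $b=0$ for all $\kappa$ if $s=0$, and $|b|\geq c|s|$ for $\kappa\leq1$ and $|s|\leq1$. By \eqref{eq:main1} we have $E_\rel=0$ at $s=0$, while for $0<|s|\leq1$,
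$$
 E_\rel\geq\frac1{2\pi}\int_0^{|s|}\log\Big(1+\frac{cs^2}{\kappa^2}\Big)\der\kappa\geq\frac{\log(1+c)}{2\pi}\,|s| .
$$
So $E_\rel$ is not differentiable at $s=0$. This proves Theorem \ref{thm:main}(v).

\end{document}
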